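\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\CX}{\C\langle X\rangle}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Explicit traces on generic matrices]{Explicit traces on generic matrices and the embedding theorem of Netzer and Thom}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Netzer and Thom proved that positive traces on a free $*$-algebra are pointwise limits of positive traces on algebras of generic matrices, and deduced an embedding theorem for finite von Neumann algebras. We give a short proof of both results. The approximating traces are defined by a closed formula, and a single diagonal dominance estimate shows that they are positive and faithful. No convex duality and no structure theory of PI-algebras is used.
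\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In 1976, A.\ Connes \cite{connes} raised the question whether all II$_1$-factors with separable pre-dual embed into an ultrapower of the hyperfinite one. This amounts to asking whether mixed moments in a finite von Neumann algebra are always close to mixed moments of matrices. The answer is negative, by the work of Z.\ Ji, A.\ Natarajan, T.\ Vidick, J.\ Wright and H.\ Yuen \cite{mip}. Ten years before that, T.\ Netzer and A.\ Thom \cite{nt} had found a variant with a positive answer. In it, the entries of the matrices come from a commutative algebra, and no boundedness is required of the trace. Their setting is the following.

\begin{definition*}
A \emph{trace} on a unital complex $*$-algebra $A$ is a linear functional $\tau$ with $\tau(1)=1$, $\tau(a^*a)\geq 0$ and $\tau(ab)=\tau(ba)$ for all $a,b\in A$. The pair $(A,\tau)$ is a \emph{tracial $*$-algebra}. If $\tau(a^*a)>0$ for all $a\neq 0$, then $\tau$ is \emph{faithful} and $(A,\tau)$ is \emph{trace-reduced}.
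\end{definition*}

As usual, the trace of a finite von Neumann algebra is understood to be faithful and normal. We fix an arbitrary non-principal ultrafilter $\omega$ on $\N=\{1,2,\dots\}$; metric ultraproducts along $\omega$ are recalled in Section \ref{secultra}. The purpose of this note is an elementary proof of the following result.

\begin{theorem*}[Netzer--Thom]
For every finite von Neumann algebra $(M,\tau)$ with separable pre-dual, there are trace-reduced tracial $*$-algebras $(A_k,\tau_k)$, $k\in\N$, with these properties:
\begin{enumerate}
\item $A_k$ is a subalgebra of $M_k(R_k)$ for a commutative complex algebra $R_k$;
\item $(M,\tau)$ has a trace-preserving embedding into $\prod_{k\to\omega}(A_k,\tau_k)$.
\end{enumerate}
\end{theorem*}

Behind it is an approximation theorem: each trace on the free $*$-algebra is a pointwise limit of traces on algebras of generic matrices. The only earlier proof known to us is the original one. It shows that the cone of sums of hermitian squares, commutators and matrix identities is closed in the finest locally convex topology, and obtains the traces from an iterated approximate extension of positive functionals. These traces are not known to be faithful, so one passes to quotients, and the structure theory of PI-algebras is needed to recover (1). The embedding is extended to all of $M$ through a completion and Pedersen's non-commutative Lusin theorem.

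We write the traces down instead. If $\tau$ is the given trace and $\gamma$ is the average of the normalized trace over tuples of hermitian $k\times k$-contractions, we take, up to normalization,
$$w\ \longmapsto\ \mathbf 1_{\{|w|<k\}}\,\tau(w)+q^{\,|w|^2-k^2/4}\,\gamma(w),$$
where $|w|$ is the length of the word $w$ and $q$ is large. The second summand is negligible on short words, and on long words it outweighs the damage done by truncating $\tau$. The resulting trace is faithful on the algebra of generic matrices, so that (1) holds by construction. We then define the embedding on all of $M$ at once.

It is an old idea in the theory of moments that fast growth forces positivity. R.\ P.\ Boas \cite{boas} used it to write every real sequence as a difference of two Stieltjes moment sequences, and J.\ Friedrich \cite{friedrich} and T.\ M.\ Bisgaard \cite{bis2} used it to construct positive functionals in two commuting variables which do not come from measures. The numbers $q^{m^2}$ are the log-normal moments, which go back to Stieltjes; for general sequences that are this strongly log-convex see \cite{bis1}. Our contribution is the formula above, which applies the idea to traces on generic matrices, and the direct passage from there to the embedding. The auxiliary tools are known. A trace like $\gamma$ occurs in the closedness proof of \cite{nt}. Lemma \ref{stair} is a hermitian form of the classical staircase argument, cf.\ \cite{al}. Lemma \ref{holder} and its proof are an instance of the chessboard estimate of J.\ Fr\"ohlich, R.\ Israel, E.\ H.\ Lieb and B.\ Simon \cite{fils}. We include proofs of all three.

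The theorem above is Corollary \ref{neumann}. We also prove the more general approximation and embedding statements of \cite{nt}. Theorem 2.4 and Remark 2.5 there are our Corollary \ref{approx}, Theorems 3.1 and 3.2 are our Theorem \ref{generated}, and Corollary 3.3 is contained in our Theorem \ref{separable} and Remark \ref{type}.

\section{Preliminaries}

\subsection{Non-commutative polynomials}

For $n\in\N\cup\{\infty\}$, let $\CX$ be the free unital $*$-algebra on $n$ hermitian letters $X_1,X_2,\dots$. The words in these letters form a basis. For $P\in\CX$ we write $P_i$ for the homogeneous part of degree $i$. All homomorphisms are unital.

If $\tau$ is a trace on any $*$-algebra, then $(a,b)\mapsto\tau(a^*b)$ is a positive semidefinite sesquilinear form. Hence $\tau(a^*)=\overline{\tau(a)}$, and we have the Cauchy--Schwarz inequality
$$|\tau(a^*b)|^2\leq\tau(a^*a)\,\tau(b^*b).$$

\subsection{Generic matrices}\label{secgen}

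Let $H_k$ be the real vector space of hermitian $k\times k$-matrices, and let $J_k\subset\CX$ be the $*$-ideal of polynomials that vanish on $H_k^n$. The \emph{algebra of $n$ generic hermitian $k\times k$-matrices} is
$$A_{n,k}=\CX/J_k.$$
We identify traces on $A_{n,k}$ with traces on $\CX$ that vanish on $J_k$.

For the rest of this section let $n$ be finite. By its definition, $A_{n,k}$ is an algebra of polynomial maps $H_k^n\to M_k(\C)$. In other words,
\begin{equation}\label{matrix}
A_{n,k}\subset M_k(R),
\end{equation}
where $R$ is the commutative algebra of complex-valued polynomial functions on $H_k^n$.

\begin{lemma}\label{stair}
If $P\in J_k$, then $P_m\in J_k$ for all $m$, and $P_m=0$ for $m<k$.
\end{lemma}

\begin{proof}
For $a\in H_k^n$, the polynomial $P(ta)=\sum_m t^mP_m(a)$ vanishes for all real $t$. This gives the first claim. Now let $w=X_{i_1}\cdots X_{i_m}$ with $m<k$. Index the matrix units $E_{r,s}$ by $0\leq r,s<k$ and put
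$$a_i=\sum_{j\,:\,i_j=i}(E_{j-1,j}+E_{j,j-1})\in H_k.$$
The only way from $0$ to $m$ in $m$ steps of size $\pm1$ is $0,1,\dots,m$. So the coefficient of $w$ in $P$ equals the $(0,m)$-entry of $P_m(a)$, which is zero.
\end{proof}

Let $\tr$ be the normalized trace of $M_k(\C)$, and let $\mu$ be the normalized Lebesgue measure on $\{a\in H_k^n\mid \|a_i\|\leq 1\text{ for all }i\}$.

\begin{lemma}\label{gamma}
The functional $\gamma(P)=\int\tr P(a)\,d\mu(a)$ is a faithful trace on $A_{n,k}$.
\end{lemma}

\begin{proof}
It is an average of traces that vanish on $J_k$. If $\gamma(P^*P)=0$, then the polynomial map $a\mapsto P(a)$ vanishes on a non-empty open subset of $H_k^n$, hence everywhere.
\end{proof}

\section{The main theorems}

\subsection{Construction of the traces}

\begin{theorem}\label{main}
Let $n,k\in\N$, let $\tau$ be a trace on $\C\langle X_1,\dots,X_n\rangle$, and let $\varepsilon>0$. There is a faithful trace $\tau'$ on $A_{n,k}$ such that $|\tau'(w)-\tau(w)|\leq\varepsilon$ for all words $w$ of length less than $k/2$.
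\end{theorem}

\begin{proof}
Put $d=k/2$. For $q>1$ define linear functionals on $\CX$ by
$$\lambda(P)=\sum_{m<k}\tau(P_m),\qquad \sigma_q(P)=\sum_{m\geq 0}q^{m^2-d^2}\gamma(P_m).$$
Both vanish on $J_k$, by Lemma \ref{stair}. Both vanish on commutators, because words $vw$ and $wv$ have the same length. If $|w|<d$, then $(\lambda+\sigma_q)(w)\to\tau(w)$ as $q\to\infty$. Therefore
$$\tau'=\frac{\lambda+\sigma_q}{1+q^{-d^2}}$$
is as required for large $q$, once we know that, for large $q$, the functional $\lambda+\sigma_q$ is strictly positive at $P^*P$ for all $P\notin J_k$.

Write $\|P\|=\gamma(P^*P)^{1/2}$. By Lemmas \ref{stair} and \ref{gamma}, this is a norm on the finite dimensional space of polynomials of degree less than $k$. So there is a constant $C$ with $|\tau(U^*V)|\leq C\|U\|\|V\|$ for all $U,V$ in that space. Given $P\notin J_k$, set
$$u_i=q^{2i^2-d^2/2}\,\|P_i\|,\qquad S=\sum_i u_i^2>0.$$
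We expand $P^*P=\sum_{i,j}P_i^*P_j$ and estimate the two real numbers $\sigma_q(P^*P)$ and $\lambda(P^*P)$.

We have $\sigma_q(P_i^*P_i)=u_i^2$. The Cauchy--Schwarz inequality for $\gamma$ and the identity $(i+j)^2=2i^2+2j^2-(i-j)^2$ give
$$|\sigma_q(P_i^*P_j)|\leq q^{-(i-j)^2}u_iu_j\leq q^{-|i-j|}\,\frac{u_i^2+u_j^2}{2}.$$
The sum of the right-hand side over all $i\neq j$ is at most $2S/(q-1)$.

Next, $\lambda(P^*P)=\sum_{i+j<k}\tau(P_i^*P_j)$. All pairs with $i,j<d$ occur in this sum, and together they contribute $\tau(Q^*Q)\geq0$, where $Q=\sum_{i<d}P_i$. There are at most $k^2$ other pairs. Each of them has $\max(i,j)\geq d$, so that
$$|\tau(P_i^*P_j)|\leq C\|P_i\|\|P_j\|=Cq^{d^2-2i^2-2j^2}u_iu_j\leq Cq^{-d^2}S.$$
Altogether,
$$(\lambda+\sigma_q)(P^*P)\geq\Bigl(1-\frac{2}{q-1}-Ck^2q^{-d^2}\Bigr)S.$$
The bracket does not depend on $P$ and tends to $1$ as $q\to\infty$.
\end{proof}

\begin{corollary}\label{approx}
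Let $n\in\N\cup\{\infty\}$. Every trace $\tau$ on $\CX$ is the pointwise limit of a sequence of traces $\tau_k$ with $\tau_k(J_k)=0$. For finite $n$, each $\tau_k$ can be taken faithful on $A_{n,k}$.
\end{corollary}

\begin{proof}
For finite $n$, use Theorem \ref{main} with $\varepsilon=1/k$. For $n=\infty$, do the same with the restriction of $\tau$ to $\C\langle X_1,\dots,X_k\rangle$, and compose the result with the $*$-homomorphism $A_{\infty,k}\to A_{k,k}$ that substitutes $0$ for all $X_i$ with $i>k$.
\end{proof}

\begin{remark}
For the trace constructed in Theorem \ref{main}, the moments $\tau'(X_1^{2m})$ grow like $q^{4m^2}$, up to an exponential factor. They are not the moments of a bounded operator, so there is no conflict with \cite{mip}. The traces on the free algebra that come from operators affiliated with a finite von Neumann algebra are characterized in \cite{ksv}.
\end{remark}

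\subsection{The inequalities of H\"older and Minkowski}

Let $(A,\tau)$ be a tracial $*$-algebra. From now on $p$ is a positive even integer. For $a\in A$ the element $(a^*a)^{p/2}$ is a hermitian square, and we put
$$\|a\|_p=\tau\bigl((a^*a)^{p/2}\bigr)^{1/p}.$$
Note that $\|a^*\|_p=\|a\|_p$ and $|\tau(a)|\leq\|a\|_2$. The next lemma is needed to make sense of the ultraproduct and of the topology on $A$.

\begin{lemma}\label{holder}
For all $a_1,\dots,a_p,a,b\in A$ we have $|\tau(a_1\cdots a_p)|\leq\|a_1\|_p\cdots\|a_p\|_p$, and consequently
$$\|a+b\|_p\leq\|a\|_p+\|b\|_p,\qquad\|ab\|_p\leq\|a\|_{2p}\|b\|_{2p}.$$
\end{lemma}

\begin{proof}
Dividing $a_i$ by $\|a_i\|_p+\varepsilon$ and letting $\varepsilon\to0$, we reduce the first claim to showing that $|\tau(a_1\cdots a_p)|\leq 1$ if all $\|a_i\|_p\leq1$. Let $K$ be the maximum of $|\tau|$ over the strings of length $p$ in the symbols $a_i,a_i^*$. We may assume $K>0$. Call a string \emph{extremal} if it attains $K$. Cyclic shifts of extremal strings are extremal. If $uv$ is extremal and $u,v$ have length $p/2$, then $uu^*$ is extremal, since
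$$K^2=|\tau(uv)|^2\leq\tau(uu^*)\,\tau(v^*v)\leq\tau(uu^*)\,K.$$
Suppose that an extremal string contains an alternating block $cc^*cc^*\cdots$ of length $\ell\leq p/2$, where $c$ is one of the symbols. Shift the string so that its first half $u$ ends with this block. Then $uu^*$ is extremal and contains an alternating block of length $2\ell$. Starting from $\ell=1$, we reach a block of length at least $p/2$, and one more step with $\ell=p/2$ yields an extremal string $(cc^*)^{p/2}$. Thus $K=\|c\|_p^p\leq1$.

For the two consequences, apply the first claim to the $2^p$ terms in the expansion of $\|a+b\|_p^p$, and to the product of $2p$ factors in $\|ab\|_p^p=\tau((b^*a^*ab)^{p/2})$.
\end{proof}

We give $A$ the topology of the seminorms $\|\cdot\|_p$. It is induced by the pseudometric
$$\delta(a,b)=\sum_{p}2^{-p}\min(1,\|a-b\|_p).$$
By Lemma \ref{holder} and the remarks before it, the $*$-algebra operations and the trace are continuous.

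\subsection{Metric ultraproducts}\label{secultra}

We recall the construction from \cite{nt}. Let $(A_k,\tau_k)$, $k\in\N$, be tracial $*$-algebras. By Lemma \ref{holder}, the sequences $(a_k)\in\prod_kA_k$ with $\sup_k\|a_k\|_p<\infty$ for every $p$ form a $*$-algebra $B$. It carries the trace $\tau_\omega((a_k))=\lim_{k\to\omega}\tau_k(a_k)$. By the Cauchy--Schwarz inequality,
$$N=\{x\in B\mid\tau_\omega(x^*x)=0\}=\{x\in B\mid\tau_\omega(yx)=0\text{ for all }y\in B\}.$$
Since $\tau_\omega$ is a trace, $N$ is a two-sided $*$-ideal on which $\tau_\omega$ vanishes.

\begin{definition}
The \emph{metric ultraproduct} $\prod_{k\to\omega}(A_k,\tau_k)$ is the $*$-algebra $B/N$ with the faithful trace induced by $\tau_\omega$.
\end{definition}

\section{Embedding theorems}

We begin with countably generated algebras. Passing to real and imaginary parts, one may take the generators to be hermitian.

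\begin{theorem}\label{generated}
Let $(A,\tau)$ be a tracial $*$-algebra with $n\in\N\cup\{\infty\}$ hermitian generators. There are traces $\tau_k$ on $A_{n,k}$ and a trace-preserving $*$-homomorphism
$$(A,\tau)\to\prod_{k\to\omega}(A_{n,k},\tau_k).$$
It is injective if $\tau$ is faithful.
\end{theorem}

\begin{proof}
The generators define a surjective $*$-homomorphism $\pi\colon\CX\to A$. Corollary \ref{approx} provides traces $\tau_k$ on $A_{n,k}$ that converge pointwise to $\tau\circ\pi$. For $P\in\CX$, each $p$-norm converges along the sequence $(P+J_k)_k$, so this sequence defines an element $\Delta(P)$ of the ultraproduct. The map $\Delta$ is a $*$-homomorphism with $\tau_\omega\circ\Delta=\tau\circ\pi$. In particular $\|\Delta(P)\|_2=\|\pi(P)\|_2$. Hence $\Delta$ factors through $A$, and the induced map is injective if $\tau$ is faithful.
\end{proof}

Now we only assume that a countably generated subalgebra is dense. Each element will be represented by a sequence whose terms are built from just two generic matrices.

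\begin{theorem}\label{separable}
Let $(A,\tau)$ be a trace-reduced tracial $*$-algebra in which some countably generated subalgebra is dense. There are faithful traces $\tau_k$ on $A_{k,k}$ and an injective trace-preserving $*$-homomorphism
$$\iota\colon(A,\tau)\hookrightarrow\prod_{k\to\omega}(A_{k,k},\tau_k).$$
\end{theorem}

\begin{proof}
The dense subalgebra has countable dimension, so $A$ has a countable dense subset. Let $x_1,x_2,\dots$ list the real and imaginary parts of its elements, and let $\pi\colon\C\langle X_1,X_2,\dots\rangle\to A$ be the $*$-homomorphism with $\pi(X_j)=x_j$. By Theorem \ref{main}, there are faithful traces $\tau_k$ on $A_{k,k}$ with
\begin{equation}\label{close}
|\tau_k(w)-\tau(\pi(w))|\leq 1/k
\end{equation}
for all words $w$ in $X_1,\dots,X_k$ of length less than $k/2$.

For $a\in A$ and $k\in\N$, choose $j,l\leq k$ that minimize $\delta(a,x_j+\ii x_l)$, and put $s_k(a)=X_j+\ii X_l$. By density, $\pi(s_k(a))\to a$. We claim that
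\begin{equation}\label{moments}
\lim_{k\to\infty}\tau_k\bigl(F(s_k(a_1),\dots,s_k(a_r))\bigr)=\tau\bigl(F(a_1,\dots,a_r)\bigr)
\end{equation}
for all $a_1,\dots,a_r\in A$ and every non-commutative polynomial $F$ in variables $Z_1,\dots,Z_r$ and their adjoints. Indeed, $F^{(k)}=F(s_k(a_1),\dots,s_k(a_r))$ is a polynomial in $X_1,\dots,X_k$. Its degree and the sum of the absolute values of its coefficients are bounded independently of $k$. So $\tau_k(F^{(k)})-\tau(\pi(F^{(k)}))\to0$ by \eqref{close}, while $\tau(\pi(F^{(k)}))\to\tau(F(a_1,\dots,a_r))$ by continuity.

Taking $F=(Z_1^*Z_1)^{p/2}$ in \eqref{moments}, we see that $(s_k(a))_k$ defines an element $\iota(a)$ of the ultraproduct. Taking $F=Z_1$, we get $\tau_\omega\circ\iota=\tau$. Taking $F=G^*G$ and using that $\tau$ and $\tau_\omega$ are faithful, we get
$$G(a_1,\dots,a_r)=0\iff G(\iota(a_1),\dots,\iota(a_r))=0$$
for every $G$. The choices $G=Z_1+zZ_2-Z_3$ with $z\in\C$, $G=Z_1Z_2-Z_3$, $G=Z_1^*-Z_2$ and $G=Z_1-1$ show that $\iota$ is a unital $*$-homomorphism, and $G=Z_1$ shows that it is injective.
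\end{proof}

In view of \eqref{matrix}, the following corollary proves the theorem of the Introduction, with $A_k=A_{k,k}$.

\begin{corollary}\label{neumann}
If $(M,\tau)$ is a finite von Neumann algebra with separable pre-dual, then there are faithful traces $\tau_k$ on $A_{k,k}$ and a trace-preserving $*$-embedding of $(M,\tau)$ into $\prod_{k\to\omega}(A_{k,k},\tau_k)$.
\end{corollary}

\begin{proof}
As the pre-dual is separable, so is the Hilbert space $L^2(M,\tau)$. Hence the operator norm unit ball of $M$ has a countable subset $D$ that is dense for $\|\cdot\|_2$. For $x,y$ in this ball,
$$\|x-y\|_p^p\leq 2^{p-2}\|x-y\|_2^2.$$
So $D$ is dense in the ball for $\delta$ as well, and it generates a dense subalgebra of $M$. Now apply Theorem \ref{separable}.
\end{proof}

\begin{remark}\label{type}
In \cite{nt}, a tracial $*$-algebra is said to have type I$_{\leq k}$ if it satisfies the standard identity $\sum_{\sigma\in S_{2k}}\operatorname{sgn}(\sigma)X_{\sigma(1)}\cdots X_{\sigma(2k)}=0$. The Amitsur--Levitzki theorem \cite{al} states that this identity holds in $M_k(R)$ for every commutative ring $R$. By \eqref{matrix}, the algebras $A_{k,k}$ in Theorem \ref{separable} therefore have type I$_{\leq k}$. This translation of terminology is our only use of that theorem.
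\end{remark}

\begin{thebibliography}{10}

\bibitem{al}
A.~S. Amitsur and J.~Levitzki, \emph{Minimal identities for algebras}, Proc. Amer. Math. Soc. \textbf{1} (1950), 449--463.

\bibitem{bis1}
T.~M. Bisgaard, \emph{Stieltjes moment sequences and positive definite matrix sequences}, Proc. Amer. Math. Soc. \textbf{126} (1998), 3227--3237.

\bibitem{bis2}
T.~M. Bisgaard, \emph{An example of a positive semidefinite double sequence which is not a moment sequence}, Czechoslovak Math. J. \textbf{54} (2004), 273--277.

\bibitem{boas}
R.~P. Boas, Jr., \emph{The Stieltjes moment problem for functions of bounded variation}, Bull. Amer. Math. Soc. \textbf{45} (1939), 399--404.

\bibitem{connes}
A.~Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem{friedrich}
J.~Friedrich, \emph{A note on the two-dimensional moment problem}, Math. Nachr. \textbf{121} (1985), 285--286.

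\bibitem{fils}
J.~Fr\"ohlich, R.~Israel, E.~H. Lieb and B.~Simon, \emph{Phase transitions and reflection positivity. I. General theory and long range lattice models}, Comm. Math. Phys. \textbf{62} (1978), 1--34.

\bibitem{mip}
Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright and H.~Yuen, \emph{$\mathrm{MIP}^*=\mathrm{RE}$}, arXiv:2001.04383.

\bibitem{ksv}
I.~Klep, C.~Scheiderer and J.~Vol\v{c}i\v{c}, \emph{Globally trace-positive noncommutative polynomials and the unbounded tracial moment problem}, arXiv:2205.05959.

\bibitem{nt}
T.~Netzer and A.~Thom, \emph{Tracial algebras and an embedding theorem}, J. Funct. Anal. \textbf{259} (2010), 2939--2960. Statement numbers refer to arXiv:1005.0822.

\end{thebibliography}

\end{document}
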